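# Globally optimal gate errors of dephasing spin qudits under amplitude and frequency constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal control applied to Lindblad's equation yields good gates for spin qudits under amplitude and frequency limits, but it does not tell how good a gate can be. We answer this question analytically for the model of Hernández-Antón, Luis and Castro [arXiv:2403.15785]. For weak driving, we express the globally optimal infidelity of every gate as a length in the unitary group, and construct pulses that approach it while obeying both limits exactly. For a $d$-level spin with resolved adjacent transitions, peak field $A$ and coherence time $T_2$, the optimal infidelity of the hardest gates is of order $\sqrt d/(g\mu_BAT_2)$. Monochromatic sequences cannot do better than order $d/(g\mu_BAT_2)$. The construction combines the $4\pi$ periodicity of rotations with discrepancy theory. We also show that, at any drive strength, noise-aware optimization improves the process fidelity of an exact closed-system pulse of duration $T$ by at most $(d-1)(T/T_2)^2/2d^2$ at that duration.

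## I. Introduction

A spin qudit stores several qubits in one physical unit and is operated through a single control line. All its transitions therefore share the peak amplitude and bandwidth of one generator. These limits set the duration of a gate, and with it the exposure to decoherence.

Quantum optimal control theory (QOCT) shortens such gates by replacing sequences of resonant pulses with shaped waveforms [1]. Hernández-Antón, Luis and Castro [2] added dephasing and both instrumental limits. They found numerically that optimization on Lindblad's equation (QOCT-L) outperforms optimization on Schrödinger's equation (QOCT-S), as well as monochromatic sequences. Their search is local, and their cutoff is enforced approximately by a penalty. The smallest attainable error, and its growth with the dimension, were left undetermined.

Here we determine both for weak driving. Theorem 1 gives the exact leading-order optimum for every gate. Theorem 2 gives its dependence on $d$, with matching upper and lower bounds, and shows that shaped pulses gain a factor of order $\sqrt d$ over every monochromatic sequence.

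Several earlier results are close to ours. The first-order average gate error under Markovian noise is known not to depend on the pulse shape [3], and higher orders have been expanded [4]. Givens rotations can be run in parallel [5], and experiments synthesize qudit gates with $O(d)$ multi-tone pulses [6]. These counts leave out the peak amplitude that the tones share. Power-limited time-optimal gates have been computed numerically [7], and recent constructive time bounds concern unbounded controls [8]. We know of no earlier tight law for arbitrary gates under a peak constraint.

Some of our tools are borrowed. Averaging is known to turn oscillatory minimum-time problems into Finsler length problems [9]. In multicarrier communication, peaks are reduced by adding spare tones or shifting coefficients by a lattice vector [10], and by choosing signs with Spencer's theorem [11,12]. Lemma 3 extends this last idea to arbitrary sets of frequencies.

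Section II presents the model and bounds the speed of monochromatic sequences. Section III develops the method, Sec. IV gives the results, and Sec. V concludes. The longer proofs are in the appendices.

## II. The spin qudit: control with monochromatic resonant pulses

We set $\hbar=1$. The model of Ref. [2] is

$$\dot\rho=-i[H_0+f(t)V,\rho]+\frac{\Delta(\rho)-\rho}{T_2},\qquad \Delta(\rho)=\sum_{n=0}^{d-1}\rho_{nn}|n\rangle\langle n| ,\tag{1}$$

where $H_0|n\rangle=E_n|n\rangle$ and $E_0<\dots<E_{d-1}$. We assume $V_{nn}=0$ and $v_j:=|V_{j-1,j}|>0$.

A *line* is a pair $\ell=(j,k)$ with $j<k$ and $V_{jk}\neq0$. Its frequency is $\omega_\ell=E_k-E_j$, and we call the line $(j-1,j)$ *link* $j$. The $N$ line frequencies are assumed distinct. Let $\omega_{\rm top}$ be the largest, and let $\delta$ be the smallest separation among the $2N$ numbers $\pm\omega_\ell$. The system is a *ladder* if the links are its only lines. Define

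$$v_+=\max_{j,k}|j-k|\,|V_{jk}|,\qquad v_-=\min_j v_j\sqrt{\frac{d}{\min(j,d-j)}} .$$

A spin in a strong static field is a ladder with $v_j=\frac12 g\mu_B\sqrt{j(d-j)}$, so that $v_+\le g\mu_Bd/4\le v_-$. The inequality $v_+\le v_-$ also holds for anharmonic oscillators, $v_j\propto\sqrt j$, and for uniform chains.

A pulse on $[0,T]$ is *admissible* if $|f|\le A$ and its Fourier series on $[0,T]$ has no frequency above $\omega_{\max}$. We assume $r:=\omega_{\max}/\omega_{\rm top}>1$.

Gates are taken in the interaction picture, up to a global phase. For a target $U$ and a channel with Kraus operators $K_\alpha$, the process fidelity is

$$F=d^{-2}\sum_\alpha|{\rm Tr}\,U^\dagger K_\alpha|^2 .$$

The average gate fidelity is $(dF+1)/(d+1)$. We write $U_f$ for the noiseless propagator and $F_0$ for its process fidelity. The object of study is

$$\mathcal I(U)=\inf\,(1-F),$$

where the infimum runs over all durations and all admissible pulses.

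Reference [2] uses instead an average $G$ over $d+1$ test states. Since $d$ of these are unaffected by $\Delta$, it can understate the error: an idle qudit has $1-G=(1-F)/(d+1)$. All statements below refer to $F$.

Resonant tones with complex areas $c=(c_\ell)\in\mathbb C^N$ generate $e^{-iH[c]}$ in the rotating-wave approximation (RWA), where

$$H[c]=\tfrac12\sum_{\ell=(j,k)}c_\ell V_{jk}|j\rangle\langle k|+{\rm h.c.}$$

A tone on link $j$ rotates two levels by the angle $v_j|c_j|$ about an equatorial axis.

Let $|c|$ be the Euclidean norm of $c$. Let $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ be the operator, trace and Frobenius norms. With $X=\sum_n(n-\frac{d-1}2)|n\rangle\langle n|$, define

$$D(U)^2=d^{-3}\|[X,U]\|_2^2=d^{-3}\sum_{j,k}(j-k)^2|U_{jk}|^2\le1 .$$

This measures how far $U$ moves population. For the Fourier transform, and on average over Haar-random gates, $D^2=(1-d^{-2})/6\ge1/8$.

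In any unitarily invariant norm, the commutator of $X$ with $W=\prod_ie^{-iH[c^{(i)}]}$ is bounded by the sum of its commutators with the $H[c^{(i)}]$. Hence

$$\|[X,W]\|_1\le v_+\sum_{i,\ell}|c^{(i)}_\ell|,\qquad \|[X,W]\|_2\le\frac{v_+}{\sqrt2}\sum_i|c^{(i)}| .\tag{2}$$

A monochromatic sequence has $\sum_{i,\ell}|c_\ell^{(i)}|\le AT$. So does a multi-tone sequence whose tone amplitudes add up to at most $A$. Since $\|[X,U]\|\le d$, we have $\|[X,U]\|_1\ge\|[X,U]\|_2^2/d$. Any such sequence that realizes $U$ in the RWA therefore obeys

$$T\ge\frac{D(U)^2\,d^2}{Av_+}.\tag{3}$$

To go faster, the tone amplitudes must add up to much more than the peak of the waveform.

## III. Constrained optimal control of the open system

### A. Dephasing to all orders

**Proposition 1.** *For every pulse, with $x=T/T_2$,*

$$e^{-(1-1/d)x}F_0\;\le\;F\;\le\;e^{-x}F_0+\frac{1-e^{-x}}d .\tag{4}$$

*Proof.* The Dyson series of Eq. (1) describes the noiseless evolution interrupted by $\Delta$ at Poisson-distributed times. There are $k$ interruptions with probability $e^{-x}x^k/k!$.

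For fixed interruption times, the channel has $d^k$ Kraus operators, and their sum is $U_f$. By the Cauchy–Schwarz inequality its fidelity is at least $F_0/d^k$. For $k\ge1$ each Kraus operator has rank at most one, so $|{\rm Tr}\,U^\dagger K|^2\le{\rm Tr}\,K^\dagger K$ and the fidelity is at most $1/d$. For $k=0$ the fidelity is $F_0$. Averaging gives both bounds. ∎

We will use the consequences

$$e^{-x}(1-F_0)+\left(1-\tfrac1d\right)(1-e^{-x})\;\le\;1-F\;\le\;\left(1-\tfrac1d\right)x+\|U_f-U\|^2 .\tag{5}$$

The last term comes from $\sqrt{F_0}\ge1-\|U_f-U\|_2^2/2d$.

### B. The peak cost of a set of tones

A *waveform* $h$ is a finite real sum of sinusoids, possibly including a constant. Its resonant coefficients are $\hat h_\ell=2\,{\rm M}[h\,e^{-i\omega_\ell t}]$, where ${\rm M}$ is the long-time average. The simplest waveform with $\hat h=c$ is $p_c={\rm Re}\sum_\ell c_\ell e^{i\omega_\ell t}$.

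Off-resonant components can lower the peak without changing $\hat h$. We therefore define the norm

$$\|c\|_*=\inf\{\sup|h| :\ \hat h=c,\ \text{all frequencies of $h$ are below }\omega_{\max}\}.$$

Bessel's inequality and the choice $h=p_c$ give

$$|c|/\sqrt2\le\|c\|_*\le\sum_\ell|c_\ell| .\tag{6}$$

If $h$ is a waveform of unrestricted bandwidth, or a uniform limit of such waveforms, then

$$\|\hat h\|_*\le\kappa\sup|h|,\qquad \kappa=\sqrt{\frac{r+1}{r-1}} .\tag{7}$$

To see this, convolve $h$ with the de la Vallée Poussin kernel $\sin(\Omega_+t)\sin(\Omega_-t)/(\pi\Omega_-t^2)$, where $\Omega_\pm=(\omega_{\max}\pm\omega_{\rm top})/2$. Its transfer function equals one up to $\omega_{\rm top}$ and vanishes from $\omega_{\max}$ on. By the Cauchy–Schwarz inequality, its $L^1$ norm is at most $\sqrt{\Omega_+/\Omega_-}=\kappa$.

The *peak length* of a gate is

$$\Lambda(U)=\inf\Big\{\sum_i\|c^{(i)}\|_*:\ \prod_ie^{-iH[c^{(i)}]}=U\text{ up to a phase}\Big\},$$

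the infimum being over finite products. The operators $iH[c]$ generate $\mathfrak{su}(d)$. By the Chow–Rashevskii theorem [13], products of arbitrarily small total cost then fill a neighborhood of the identity. As $\Lambda$ is subadditive, it is finite and continuous.

Two lemmas, proved in Appendix A, connect this norm to admissible pulses.

**Lemma 1.** *Let $h_1,\dots,h_R$ be waveforms with frequencies below $\omega_{\max}$. For every $A$ there is an admissible pulse of duration $T=\sum_i\sup|h_i|/A$ such that*

$$\big\|U_f-e^{-iH[\hat h_R]}\cdots e^{-iH[\hat h_1]}\big\|=O(A).$$

*The implied constant depends only on the system, the cutoff and the waveforms.*

Call $\omega_{\max}$ *regular* if it is not an integer combination of line frequencies. All but countably many cutoffs are regular.

**Lemma 2.** *Let $\omega_{\max}$ be regular and $\epsilon>0$. There is a $\tau$, independent of $A$ and $T$, with the following property. For every admissible pulse and every window $I\subset[0,T]$ of length $\tau$, the areas $c_\ell=2\int_If\,e^{-i\omega_\ell t}dt$ satisfy $\|c\|_*\le(1+\epsilon)A\tau$.*

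For any pulse with $|f|\le A$, the propagator $U_I$ over such a window obeys

$$\|U_I-e^{-iH[c]}\|\le(A\tau\|V\|)^2 ,\tag{8}$$

because both operators lie within half that distance of $1-iH[c]$.

### C. Many rotations at low peak amplitude

A *layer* is a product of equatorial rotations on links that share no level. Each angle $\theta\in[0,4\pi)$ in a layer can be replaced by $\theta-4\pi$ without changing the unitary. The next lemma shows that these choices can always be made so that the peak is small. From now on, $C$ denotes universal constants.

**Lemma 3.** *Let $r\ge2$, and let $S$ be a set of $m\ge1$ lines. Let $u_\ell\in\mathbb C$ with $|u_\ell|\le1$, and let $y^0\in[-1,1]^S$. There are signs $y\in\{\pm1\}^S$ such that the vector equal to $(y_\ell-y_\ell^0)u_\ell$ on $S$, and to zero elsewhere, has norm*

$$\|\cdot\|_*\le C\sqrt{m\ln(2eN/m)} .$$

The proof is in Appendix B. It uses no arithmetic property of the frequencies.

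Consider a layer with areas $\theta_je^{i\varphi_j}/v_j$, and let $\nu$ be the smallest $v_j$ among its links. Take $u_j=\nu e^{i\varphi_j}/v_j$ and $y_j^0=1-\theta_j/2\pi$. Then $2\pi(y_j-y_j^0)$ equals $\theta_j$ or $\theta_j-4\pi$. The bound of Lemma 3 increases with $m$, and $m\le d/2$. Hence the layer equals $e^{-iH[c]}$ for some $c$ with

$$\|c\|_*\le\frac C\nu\sqrt{d\ln(4eN/d)} .\tag{9}$$

The outer links of a spin are weak, so only a few layers should use them.

**Lemma 4.** *Every unitary is, up to a phase, a product of at most $6d$ layers whose smallest couplings satisfy $\sum_i1/\nu_i\le24\,d/v_-$.*

*Proof.* Let $I_1$ and $I_3$ be the lowest and highest $b=\lfloor d/3\rfloor$ levels. Let $I_2$ be the remaining ones, so that $|I_2|\ge b$.

The components on $I_2\cup I_3$ of the columns $U|n\rangle$, $n\in I_1$, span at most $b$ dimensions. A unitary on $I_2\cup I_3$ therefore moves these columns into the span of $I_1\cup I_2$. A unitary on $I_1\cup I_2$ then returns them to $|n\rangle$, and what remains acts on $I_2\cup I_3$. Thus $U$ is a product of three unitaries, each acting on the lowest or the highest $p=d-b$ levels. By reflection symmetry, it suffices to treat the lowest.

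Reduce this block to diagonal form by Givens elimination [5]. For $k=0,\dots,p-2$ and $j=p-1,\dots,k+1$, an equatorial rotation on link $j$ removes the entry $(j,k)$. Assign this rotation to layer $s=2k+1-j$.

When two rotations share a level, the later one has strictly larger $s$, so the regrouping is valid. Since $0\le k\le j-1$, layer $s$ contains only links $j\ge|s|+1$. Within the block $d-j>d/3$, and hence $v_j\ge v_-\sqrt{j/3d}$. The block contributes at most

$$\sum_{|s|\le p-2}\frac1{v_-}\sqrt{\frac{3d}{|s|+1}}\le\frac{4\sqrt3\,d}{v_-}.$$

Conjugation by a diagonal unitary only changes the axes in a layer, so the three diagonal factors can be collected at one end. Up to a phase, their product consists of one $z$ rotation per link, and each $z$ rotation is a product of two equatorial $\pi$ rotations. Treating odd and even links separately adds four layers, each with $1/\nu\le\sqrt d/v_-$. Finally, $12\sqrt3\,d+4\sqrt d\le24d$. ∎

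## IV. Results

### A. The global optimum for weak driving

By the *weak-driving limit* we mean $A\to0$ for a fixed system, with $AT_2\to\infty$ and $A^3T_2\to0$. The dephasing error is then small, yet larger than the error of the RWA.

**Theorem 1.** *For a regular cutoff and every target $U$, in the weak-driving limit,*

$$AT_2\,\mathcal I(U)\longrightarrow\Big(1-\frac1d\Big)\Lambda(U).\tag{10}$$

*Proof.* Choose waveforms that realize $U$ with $\sum_i\sup|h_i|\le\Lambda(U)+\epsilon$. Lemma 1 and Eq. (5) give

$$AT_2\,\mathcal I\le(1-1/d)(\Lambda(U)+\epsilon)+O(A^3T_2).$$

Conversely, take pulses for which $AT_2(1-F-\mathcal I)\to0$. Then $AT_2(1-F)$ is bounded. The left side of Eq. (5) forces $x\to0$ and $F_0\to1$, with $AT$ bounded.

Cut $[0,T]$ into windows of the length $\tau$ given by Lemma 2, and discard the incomplete last one. Let $W$ be the ordered product of the corresponding $e^{-iH[c]}$. Lemma 2 gives $\Lambda(W)\le(1+\epsilon)AT$. Equation (8) gives $\|W-U_f\|=O(A)$, so $W\to U$ up to phases.

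By continuity of $\Lambda$, and since $\epsilon$ is arbitrary, $\liminf AT\ge\Lambda(U)$. The left side of Eq. (5) now gives the matching lower bound. ∎

The optimum can be evaluated in closed form for $\pi$ rotations of the top two levels. For $d=8$ these include the benchmark gate $U_4=R_Z^{(67)}(3\pi/4)R_X^{(67)}(\pi)$ of Ref. [2].

**Corollary 1.** *In a ladder, let $\omega$ be the frequency of link $d-1$. Suppose that $3\omega<\omega_{\max}<5\omega$ and that $3\omega$ is not a line frequency. Then every equatorial $\pi$ rotation on that link has*

$$\Lambda=\frac{\sqrt3\,\pi}{2v_{d-1}},$$

*and Eq. (10) holds for it.*

*Proof.* Put $\vartheta=\omega t+\varphi$. The waveform $\cos\vartheta-\frac16\cos3\vartheta$, familiar from power electronics [14], has peak $\sqrt3/2$. This gives the upper bound.

Now let $\hat h=c$, with all frequencies of $h$ below $5\omega$. Averaging $h$ over shifts by multiples of $2\pi/\omega$ leaves only the harmonics $0,\dots,4$ and does not raise the peak. Choose $\varphi$ so that the fundamental is $|c_{d-1}|\cos\vartheta$. As a function of $\vartheta$, the averaged waveform satisfies

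$$h(\tfrac\pi6)+h(-\tfrac\pi6)-h(\tfrac{5\pi}6)-h(-\tfrac{5\pi}6)=2\sqrt3\,|c_{d-1}| .$$

Thus $\|c\|_*\ge\frac{\sqrt3}2|c_{d-1}|$.

Only link $d-1$ touches the top level, so $e^{-iH[c]}$ changes $\arccos|\langle d-1|\psi\rangle|$ by at most $v_{d-1}|c_{d-1}|/2$. Emptying that level requires $\sum_i|c_{d-1}^{(i)}|\ge\pi/v_{d-1}$, which gives the lower bound.

The value of $\Lambda$ does not depend on the cutoff within the stated range, and $\mathcal I$ is monotone in the cutoff. Irregular cutoffs are therefore covered too, including the choice $\omega_{\max}=4\omega$ of Ref. [2]. ∎

For other gates, such as the Toffoli gate, let $L(U)$ be defined like $\Lambda(U)$ with $|c|$ in place of $\|c\|_*$. This is the power-limited length studied numerically in Ref. [7].

**Corollary 2.** *If the line frequencies are rationally independent, then for every $U$*

$$\frac{L(U)}{\sqrt2}\le\Lambda(U)\le\frac{\kappa\sqrt\pi}2L(U).$$

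*Proof.* The lower bound follows from Eq. (6). For the upper bound, insert $h=\tanh(s\,p_u)$ in Eq. (7) and let $s\to\infty$. The support function of the unit ball of $\|\cdot\|_*$ at $u$ is then at least $2{\rm M}|p_u|/\kappa$.

By Weyl's equidistribution theorem, ${\rm M}|p_u|=\frac2\pi\mathbb E|\sum_\ell u_\ell e^{i\vartheta_\ell}|$, with independent uniform phases. Sawa's inequality [15] states that this expectation is at least $\frac{\sqrt\pi}2|u|$. The unit ball therefore contains the Euclidean ball of radius $2/(\kappa\sqrt\pi)$. ∎

Lemma 1 thus converts a power-optimal control into an admissible pulse whose leading-order infidelity is within a factor $\kappa\sqrt{\pi/2}$ of the global optimum. For $r=4$ this factor is below $1.62$, for every gate and every $d$.

### B. Dependence on the dimension

**Theorem 2.** *Let $r\ge2$ and $D=D(U)$. The following hold for every $T_2$.*

*(a) Every gate satisfies $\Lambda(U)\le Cd^{3/2}\sqrt{\ln(4eN/d)}/v_-$, and*

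$$\mathcal I(U)\le\frac{C\,d^{3/2}\sqrt{\ln(4eN/d)}}{Av_-T_2}+O(A^2),$$

*where the last term does not depend on $T_2$. For a ladder, the logarithm is bounded by a constant.*

*(b) If $A\le D\delta v_+/(2\pi d^{3/2}\|V\|^2)$, then every pulse with $|f|\le A$, of any duration and bandwidth, has*

$$1-F\ge\min\Big\{\frac{D^2}8,\ \frac{D\,d^{3/2}}{48\,Av_+T_2}\Big\}.$$

*(c) Consider a ladder with $v_+\le v_-$ whose link frequencies form an arithmetic progression, as for quadratic anisotropy along the static field. Then for every $A$,*

$$\mathcal I(U)\le\frac{C\,d^{3/2}}{Av_+T_2}+C\Big(\frac{d^2Av_+}\delta\Big)^2 .$$

*Proof.* (a) Sum Eq. (9) over the layers of Lemma 4. Then apply Lemma 1 and Eq. (5).

(b) If $1-F_0>D^2/8$, the left side of Eq. (5) is at least $D^2/8$ and we are done. Otherwise, a suitable phase of $U$ gives

$$\|U_f-U\|_2^2/d=2(1-\sqrt{F_0})\le D^2/4 .$$

For any two unitaries,

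$$|D(W)-D(W')|\le d^{-1/2}\|W-W'\|_2\le\|W-W'\| ,\tag{11}$$

so $D(U_f)\ge D/2$.

Extend $f$ by zero, and cover $[0,T]$ with $\lceil T/\tau\rceil$ windows of length $\tau=\pi/\delta$. The Montgomery–Vaughan inequality [16], in dual form, states that for any $\delta$-separated set of frequencies

$$\sum_\omega\Big|\int_If\,e^{-i\omega t}dt\Big|^2\le\Big(\tau+\frac{2\pi}\delta\Big)\int_If^2dt .$$

Applied to the frequencies $\pm\omega_\ell$, it gives $|c|/\sqrt2\le2A\tau$ in each window. Equations (2), (8) and (11) then yield

$$\tfrac12Dd^{3/2}\le\lceil T/\tau\rceil\big[2v_+A\tau+d^{3/2}(A\tau\|V\|)^2\big]\le3v_+A(T+\tau),$$

where the last step uses the hypothesis on $A$. That hypothesis and $v_+\le(d-1)\|V\|$ also give

$$3v_+A\tau\le\frac{3(d-1)^2}{2d^3}Dd^{3/2}\le\tfrac14Dd^{3/2}.$$

Hence $T\ge Dd^{3/2}/(12Av_+)$. By Eq. (5), $1-F\ge\frac14\min(x,1)$, and the claim follows.

(c) This is proved in Appendix C. ∎

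For a spin ladder and any gate with $D^2\ge1/8$, such as the Fourier transform, parts (a) and (b) match in the weak-driving limit:

$$\boxed{\ \mathcal I(U)=\Theta\!\left(\frac{\sqrt d}{g\mu_BA\,T_2}\right)\ }\tag{12}$$

The constants are universal, and the upper bound holds for all gates. For quadratic anisotropy no limit is needed. By parts (b) and (c), Eq. (12) holds whenever $(d^2Av_+/\delta)^2\le d^{3/2}/(Av_+T_2)$ and the latter is below a small universal constant.

By Eqs. (3) and (5), monochromatic sequences for the same gates have infidelity at least of order $\min\{1,\,d/(g\mu_BAT_2)\}$. The advantage of shaped pulses is therefore unbounded as $d$ grows.

The construction also improves on the multi-tone schemes of Ref. [6], which use of order $d$ collective spin rotations for a generic gate. A collective $\pi/2$ pulse has $|c_j|=\pi/g\mu_B$ on every link, so by Eq. (6) it costs at least order $\sqrt d/g\mu_B$. Theorem 2 implements an arbitrary gate at the cost of a bounded number of such pulses.

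If transitions between nonadjacent levels are allowed, as in GdW$_{30}$ at moderate fields, parts (a) and (b) still apply. For these gates they then differ by a factor of at most $C(v_+/v_-)\sqrt{\ln(2d)}$.

### C. What optimizing on Lindblad's equation can add

Proposition 1 holds at any amplitude. Take a QOCT-S pulse of duration $T$ and noiseless fidelity $F_0$. No pulse of the same or longer duration can exceed its process fidelity by more than

$$(1-F_0)+\Big[\tfrac1d+\big(1-\tfrac1d\big)e^{-x}-e^{-(1-1/d)x}\Big]\le(1-F_0)+\frac{d-1}{2d^2}\,x^2 .$$

Indeed, the bracket equals $\mathbb E\,e^{-xY}-e^{-x\mathbb EY}$ for a Bernoulli variable $Y$ of mean $1-1/d$. By Taylor's theorem it is at most $x^2{\rm Var}(Y)/2$.

The Toffoli pulses displayed in Ref. [2] have $d=8$ and $x\approx7.68/50$. At this $x$, every pulse has $1-F\ge0.1245$, while every pulse with $F_0=1$ has $1-F\le0.1258$. An exact closed-system pulse is thus within about 1% of the lowest infidelity possible at that duration. Any larger gain over it in the $(d+1)$-state merit function is not a gain in average gate fidelity.

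## V. Conclusions and Outlook

For weak driving, the constrained open-system problem of Ref. [2] has the exact solution (10). Its worst-case value for a spin grows as $\sqrt d$, against $d$ for monochromatic control. The pulses that achieve this satisfy the amplitude and frequency limits exactly, and they are designed without propagating a master equation.

We have run no simulations and have not optimized the constant $C$. We therefore do not claim that the layer construction beats the numerical pulses of Ref. [2] at $d=8$ and $A=10$ mT. At that drive strength our quantitative statement is the one in Sec. IV C.

Natural next steps are to find the sharp constant in Eq. (12), to obtain an explicit range of amplitudes for general spectra, and to treat unequal dephasing rates.

## Appendix A: Parametrization of the pulse and averaging

*Proof of Lemma 1.* Discard any waveform that vanishes. Let $\lambda_i=\sup|h_i|$, and divide $[0,T]$ into consecutive intervals $I_i$ of lengths $t_i=\lambda_i/A$. Choose $\beta>0$ such that all frequencies of the $h_i$ are at most $\omega_{\max}-\beta$.

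Let $w$ be a rapidly decreasing probability density with Fourier transform supported in $[-\beta,\beta]$. By scaling, we may take $\int|s|\,w(s)\,ds\le C/\beta$. Put $\chi_i=1_{I_i}*w$ and

$$f(t)=A\sum_{n\in\mathbb Z}\sum_i\chi_i(t-nT)\,\frac{h_i(t-nT)}{\lambda_i}.$$

The weights $\chi_i(t-nT)$ are nonnegative and add up to one, so $|f|\le A$. Each $\chi_ih_i$ has its spectrum in $[-\omega_{\max},\omega_{\max}]$. By Poisson summation, the $T$-periodic function $f$ has no higher Fourier component. It is therefore admissible.

On $I_i$ we have $|f-h_i/t_i|\le2A(1-\chi_i)$, and $\int_{I_i}(1-\chi_i)\le\int|s|\,w$. Replacing $f$ by $h_i/t_i$ on every interval thus changes the propagator by at most

$$CRA\|V\|/\beta .\tag{A1}$$

After this replacement, the interaction-picture Hamiltonian $H(t)$ on $I_i$ has long-time average $\bar H=H[\hat h_i]/t_i$. Let $J(t)$ be the integral of $H-\bar H$ from the start of $I_i$. The integrand is $A$ times a fixed finite sum of oscillating terms, so $\sup\|J\|=O(A)$.

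Let $W$ and $\bar W$ be the propagators of $H$ and $\bar H$. Integrate $\bar W^\dagger W-1=-i\int\bar W^\dagger\dot JW\,dt$ by parts, and use $\|H\|,\|\bar H\|\le A\|V\|$. This gives

$$\|W-\bar W\|\le(1+2\lambda_i\|V\|)\sup\|J\| .\tag{A2}$$

Adding the errors (A1) and (A2) proves the lemma. ∎

*Proof of Lemma 2.* Fix $\eta>0$, and choose an integer basis of the group generated by the line frequencies. A product of Fejér kernels in this basis is a finite sum $P(t)=\sum_\omega P_\omega e^{i\omega t}\ge0$ with $P_0=1$. For kernels of high enough order, $1-\eta\le P_{\omega_\ell}\le1$ for all $\ell$. Below, $O(\cdot)$ may depend on $P$ and $\omega_{\max}$, but not on $\tau$, $T$ or $f$.

Extend $f$ periodically, put $a_\omega=\int_If\,e^{-i\omega s}ds$, and define

$$h(t)=\int_If(s)P(t-s)\,ds=\sum_\omega P_\omega a_\omega e^{i\omega t}.$$

Since $P\ge0$, we have $|h|\le A\int_IP(t-s)\,ds=A\tau+O(A)$.

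For $|\omega|>\omega_{\max}$, take $w$ as above with $\beta<|\omega|-\omega_{\max}$. The convolution of $w$ with $fe^{-i\omega s}$ vanishes, and so $|a_\omega|\le2A\int|s|\,w=O(A)$. By regularity, no frequency of $P$ equals $\pm\omega_{\max}$.

Deleting the terms above the cutoff therefore leaves a waveform with frequencies below $\omega_{\max}$, peak at most $A\tau+O(A)$, and coefficients $P_{\omega_\ell}c_\ell$. As $|c_\ell|\le2A\tau$, Eq. (6) gives

$$\|c\|_*\le A\tau(1+2N\eta)+O(A).$$

Choose $\eta$ small and then $\tau$ large. ∎

## Appendix B: Proof of Lemma 3

We use the following case of Theorem 6 of Reis and Rothvoss [17].

> Let $K\subset\mathbb R^m$ be symmetric and convex, with standard Gaussian measure at least $e^{-5m}$. For every $y^0\in[-1,1]^m$ there is a $y\in[-1,1]^m$ with $y-y^0\in CK$ and at least $m/2$ coordinates equal to $\pm1$.

Identify $\mathbb C^N$ with $\mathbb R^n$, where $n=2N$, and put $q=n/m$. Let $B$ and $B_2$ be the unit balls of $\|\cdot\|_*$ and $|\cdot|$. By Eq. (6), $B_2\subset\sqrt n\,B$.

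*Step 1: clipping.* Let $\xi$ be a centered Gaussian vector with ${\rm Var}\,p_\xi(t)\le\sigma^2$ for all $t$. Write $p_\xi=h+\varrho$, where $h$ is $p_\xi$ clipped at $\pm s\sigma$. The function $h$ is a uniform limit of polynomials in $p_\xi$. Since $\kappa\le\sqrt3$, Eq. (7) gives $\hat h\in2s\sigma B$.

For a standard normal variable $Z$ with density $\phi$,

$$\mathbb E(|Z|-s)_+^2=2\int_0^\infty z^2\phi(z+s)\,dz\le e^{-s^2/2}.$$

Bessel's inequality and Fatou's lemma then give $\mathbb E|\hat\varrho|^2\le2\sigma^2e^{-s^2/2}$. By Markov's inequality,

$$\mathbb P\big[\xi\in Q(\sigma,s)\big]\ge\tfrac12,\qquad Q(\sigma,s)=2s\sigma B+2\sigma e^{-s^2/4}B_2 .\tag{B1}$$

*Step 2: covering the remainder.* We iterate the volume argument behind the dual Sudakov inequality [18]. For $k\ge0$ put

$$\sigma_k=2^{-k}\sqrt m,\qquad s_k=2\sqrt{\ln(2^{k+2}\sqrt q)},\qquad\rho_k=4^{-k}\sqrt{m/q}.$$

The set $Q_k=Q(\sigma_k,s_k)$ then satisfies $2Q_k=4s_k\sigma_kB+\rho_kB_2$.

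Let $\mu_k$ be the isotropic Gaussian measure with variance $\sigma_k^2/n$ per coordinate. By (B1), $\mu_k(Q_k)\ge1/2$. For $k\ge1$ and $|z|\le\rho_{k-1}$, the symmetry of $Q_k$ gives

$$\mu_k(z+Q_k)\ge\tfrac12e^{-n|z|^2/2\sigma_k^2}\ge\tfrac12e^{-8m4^{-k}}.$$

Take a maximal disjoint family of such translates. It has at most $2e^{8m4^{-k}}$ members. By maximality, the translates of $2Q_k$ with the same centers cover $\rho_{k-1}B_2$.

Start from $Q_0\subset2Q_0$ and apply this for $k=1,\dots,m$. The last remainder obeys $\rho_mB_2\subset4^{-m}mB\subset B$. Hence $Q_0$ is covered by at most $2^me^{8m/3}$ translates of $\lambda B$, where

$$\lambda=1+4\sum_{k\ge0}s_k\sigma_k\le C\sqrt{m\ln(eq)} .$$

*Step 3: Gaussian measure.* Let $\xi_\ell=\zeta_\ell u_\ell$ on $S$, and zero elsewhere, with independent standard normal $\zeta_\ell$. Then ${\rm Var}\,p_\xi(t)\le m=\sigma_0^2$. By (B1) and Step 2, some translate $z+\lambda B$ contains $\xi$ with probability at least $2^{-m-1}e^{-8m/3}\ge e^{-5m}$.

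By symmetry, the same is true of $-z+\lambda B$. Gaussian measures are log-concave, so it is also true of $\lambda B$. The symmetric convex set $K=\{\zeta\in\mathbb R^S:\xi\in\lambda B\}$ therefore has Gaussian measure at least $e^{-5m}$.

*Step 4: rounding.* The quoted theorem brings at least half of the coordinates to $\pm1$, at a cost of at most $C\sqrt{m\ln(en/m)}$ in $\|\cdot\|_*$. Freeze these coordinates and repeat on the others.

After $i$ rounds, at most $2^{-i}m$ coordinates remain. The function $z\ln(en/z)$ increases on $(0,n]$, so the total cost is at most

$$C\sum_{i\ge0}\sqrt{2^{-i}m\ln(2^ien/m)}\le C'\sqrt{m\ln(en/m)} .\qquad∎$$

## Appendix C: Proof of Theorem 2(c)

We use Spencer's theorem in its rounding form [11]. For an $M\times m$ matrix $\mathsf A$ with entries in $[-1,1]$ and $m\le M$, every $y^0\in[-1,1]^m$ has a sign vector $y$ with $\|\mathsf A(y-y^0)\|_\infty\le C\sqrt M$.

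For equally spaced frequencies, $\sup|p_c|\le\sup_\vartheta|\sum_jc_je^{ij\vartheta}|$. By Bernstein's inequality, the right side is at most $(1-\pi/4)^{-1}$ times its maximum over $4d$ equally spaced angles. Apply the rounding theorem to the real and imaginary parts at these angles, so that $M=8d$, with $u$ and $y^0$ as in Sec. III C.

Each layer is then realized by a plain sum of resonant tones, $h_i=p_{c^{(i)}}$, with peak $\lambda_i\le C\sqrt d/\nu_i$. Lemma 4 and $v_+\le v_-$ give $R\le6d$ and $\sum_i\lambda_i\le Cd^{3/2}/v_+$.

A layer has at most $d/2$ tones. By Bessel's inequality, their amplitudes add up to $\sum_j|c^{(i)}_j|/t_i\le\sqrt d\,A$. Every nonresonant term of $H(t)$ oscillates with frequency at least $\delta$. Each entry of the tridiagonal matrix $J$ is therefore at most $2\sqrt d\,Av_+/\delta$, and $\|J\|\le4\sqrt d\,Av_+/\delta$.

We may take $\beta=\omega_{\rm top}\ge\delta/2$, and a ladder has $\|V\|\le2v_+$. Equations (A1) and (A2) then give $\|U_f-U\|\le Cd^2Av_+/\delta$, up to a phase. Equation (5) completes the proof. ∎
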